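# A relative ε-regularity criterion for the MHD equations and a squared-logarithm improvement of the Caffarelli–Kohn–Nirenberg theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chamorro and He proved that a suitable weak solution of the 3D MHD equations, with forces in parabolic Morrey spaces, is Hölder continuous near any point where the scaled dissipation is small at all small scales. We show that much less is needed. It suffices that the squared distance of the solution from harmonic fields be small *relative to the square root of the dissipation*, and only on a fixed proportion of scales. We deduce that the singular set has zero parabolic Hausdorff measure for the gauge $r|\log r|^2$, with a quantitative estimate for the set where the solution is large. The best previous gauges known to us are $r|\log r|^\gamma$, $\gamma<1/6$, for MHD (Choe–Yang) and, up to iterated logarithms, $r|\log r|$ for Navier–Stokes (Lei–Ren). The result is therefore new for the unforced Navier–Stokes equations as well.

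## 1. Introduction

### 1.1 Setting

Let $\nu,\eta>0$, let $\mathcal O\subset\mathbb R^3$ be a ball, and let $T_0<T$ be finite. Put
$$\Omega=(T_0,T)\times\mathcal O,\qquad \Omega'=(T_0,T]\times\mathcal O .$$
All results are local, so this covers arbitrary open sets. It also covers points at the final time. We consider
$$
\begin{cases}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla P=f,\\
\partial_tb-\eta\Delta b+(u\cdot\nabla)b-(b\cdot\nabla)u=g,\\
\operatorname{div}u=\operatorname{div}b=\operatorname{div}f=\operatorname{div}g=0 .
\end{cases}\tag{1.1}
$$
The Navier–Stokes equations are the case $b=g=0$. We write $w=(u,b)$ and $F=(f,g)$, and we extend $w$, $\nabla w$ and $F$ by zero outside $\Omega$.

Let $\|(t,x)\|=\max(|t|^{1/2},|x|)$. The balls of the associated metric are the cylinders
$$Q_r(z)=(t-r^2,t+r^2)\times B_r(x),\qquad z=(t,x).$$

We call $(w,P)$ a **suitable solution** in $\Omega$ if the following three conditions hold.

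1. $w\in L^\infty_tL^2_x\cap L^2_tH^1_x(\Omega)$, $P\in L^1(\Omega)$, and (1.1) holds in distributions.
2. $F$ lies in the parabolic Morrey space $\mathcal M^{10/7,\tau}$ for some $\tau>5/2$, that is,
$$\|F\|_{\mathcal M}:=\sup_{z,r}\ r^{\frac5\tau-\frac72}\|F\|_{L^{10/7}(Q_r(z))}<\infty .$$
3. In distributions on $\Omega$,
$$
\partial_t|w|^2-\Delta(\nu|u|^2+\eta|b|^2)+2\nu|\nabla u|^2+2\eta|\nabla b|^2+\operatorname{div}\big[(|w|^2+2P)u-2(u\cdot b)b\big]\le 2F\cdot w. \tag{1.2}
$$

The product $Pu$ is automatically locally integrable; see Section 2. For $\nu=\eta=1$, (1.2) is the suitability condition of [CH], which is written there in the Elsässer variables $u\pm b$.

A point of $\Omega'$ is *regular* if $w$ is essentially bounded near it. The remaining points form the singular set $S$. For a gauge $h$, set
$$\mathcal P^h(X)=\lim_{\rho\to0}\ \inf\Big\{\sum_i h(r_i):X\subset\bigcup_i Q_{r_i}(z_i),\ r_i<\rho\Big\}.$$
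The scaled dissipation is
$$E(z,r)=\frac1r\iint_{Q_r(z)}|\nabla w|^2 .$$

### 1.2 Previous results

**Criteria.** For Navier–Stokes, Caffarelli, Kohn and Nirenberg [CKN] proved that
$$\limsup_{r\to0}E(z,r)<\varepsilon^*\tag{1.3}$$
implies regularity at $z$. He and Xin [HX] extended this to unforced MHD.

The main theorem of Chamorro and He [CH] treats Morrey forces, with $\nu=\eta=1$. If $P\in L^{3/2}$, $0<\alpha<1/3$, $\tau>5/(2-\alpha)$, and (1.3) holds with $\varepsilon^*=\varepsilon^*(\tau)$, then $w$ is parabolically $\alpha$-Hölder near $z$. Later work includes [CH2], for distributional pressures and smoother forces, and [DHZ], for forces in $L^m$ with $m>5/2$. Another line of work [HX, KL, WZ, DHZ, HZ] imposes smallness, at all small scales, only on the velocity.

**The singular set.** Criterion (1.3) gives $\mathcal P^h(S)=0$ for $h(r)=r$. For $h(r)=r|\log r|^\gamma$, the same conclusion is known in the following cases.

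| Reference | Equations | Exponent |
|---|---|---|
| Choe–Lewis [CL] | Navier–Stokes | $\gamma<3/44$ |
| Choe–Yang [CY] | MHD | $\gamma<1/6$ |
| Ren–Wang–Wu [RWW] (refined in [WWZ]) | Navier–Stokes | $\gamma<27/113$ |
| Lei–Ren [LR] | Navier–Stokes | $\gamma=1$ |

Lei and Ren also remark that their proof allows an extra iterated logarithm, and forces in $L^m$ with $m>5/2$.

### 1.3 New results

For a ball $B$, let
$$d(v,B)=\inf\{\|v-\psi\|_{L^4(B)}:\ \Delta\psi=0\text{ in }B\}.$$
Our basic scale-invariant quantity is
$$\beta(z,r)=r^{-3/2}\int_{t-r^2}^{t+r^2}d\big(w(s),B_r(x)\big)^2\,ds .$$
The set of *good scales* at $z$ is
$$\Sigma_\varepsilon(z)=\Big\{r\in(0,1):\ \beta(z,r)\le\varepsilon\sqrt{1+E(z,6r)}\Big\}.$$

**Theorem 1.** *For each $\delta\in(2/3,1)$ there is $\varepsilon=\varepsilon(\delta,\nu,\eta)>0$ with the following property. Let $(w,P)$ be a suitable solution and let $z\in\Omega'$. If*
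$$\limsup_{\rho\to0}\ \frac1{\log(1/\rho)}\int_{\Sigma_\varepsilon(z)\cap(\rho,1)}\frac{dr}r>\delta,\tag{1.4}$$
*then $z$ is regular.*

*If in addition $P\in L^q_tL^1_x(\Omega)$ with $q>1$, then near $z$ the restriction of $w$ to $\Omega$ is parabolically $\alpha$-Hölder for every $\alpha\in(0,1)$ satisfying*
$$\alpha\le\min\{2-5/\tau,\ 2-2/q\}.$$
*Neither of these two bounds on $\alpha$ can be improved.*

Constants are harmonic, so the Poincaré–Sobolev inequality gives $\beta\le CE$. Under (1.3), with $\varepsilon^*$ small, all small scales are therefore good. Thus Theorem 1 contains the theorem of [CH]. Its hypothesis is weaker than (1.3) in three ways:

- The gradient is replaced by the distance from harmonic fields.
- The threshold grows with the dissipation. Neither $E$ nor $\beta$ is assumed small, or even bounded.
- Nothing is assumed on a positive proportion of the scales.

In addition, $\varepsilon$ is independent of $\tau$, the pressure need only be integrable, and $\nu\ne\eta$ is allowed.

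The growing threshold is what leads to a smaller singular set. For $\lambda>0$ put
$$S_\lambda=\{z\in\Omega':\ \|w\|_{L^\infty(Q_r(z))}>\lambda\text{ for all }r>0\}.$$
This set contains $S$. If $w$ is continuous, it contains $\{|w|>\lambda\}$.

**Theorem 2.** *Let $h(r)=rH(r)$, where $H:(0,1]\to[1,\infty)$ is nonincreasing, and put*
$$\Psi(\lambda)=\int_{1/\lambda}^1\frac{dr}{r\sqrt{H(r)}} .$$
*Let $(w,P)$ be a suitable solution and let $K\subset\Omega'$ be compact. For every $\lambda\ge2$, the set $S_\lambda\cap K$ is covered by finitely many cylinders of radii $r_i\le 1$ with*
$$\sum_ih(r_i)\le\frac{C_*}{\Psi(\lambda)^2}.\tag{1.5}$$
*The constant $C_*$ depends only on $\nu,\eta,\tau,\Omega,K,H(1)$ and bounds for the norms in conditions 1 and 2.*

*Consequently, $\mathcal P^h(S)=0$ whenever $\int_0^1 dr/\sqrt{r\,h(r)}=\infty$. In particular,*
$$\mathcal P^{\,r|\log r|^2}(S)=0,$$
*and the same holds for the gauge $r|\log r|^2(\log|\log r|)^2$.*

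With $H\equiv1$, (1.5) reads $\sum r_i\le C_*(\log\lambda)^{-2}$. This is an a priori estimate with content even for smooth solutions.

We do not show that $S$ has dimension less than one, and we do not claim that the exponent $2$ is optimal. Theorem 1 involves both fields, so it complements the velocity-only criteria cited above.

### 1.4 Method and credits

The numbers $\beta$ are variants of the affine approximation numbers of Dorronsoro [D]. They satisfy a Carleson packing estimate: their weighted sum $\Lambda$ over all dyadic boxes inside a given box is at most a multiple of the dissipation near that box.

At a singular point, Theorem 1 says that a positive proportion of the boxes, of side $\ell$, contribute at least $c\sqrt{\ell\Lambda}$ to this sum. An absolute threshold would give only $c\ell$. We can therefore telescope $\sqrt\Lambda$ in place of $\Lambda$, and this doubles the power of the logarithm.

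The idea of gaining a logarithm because different scales use different parts of the dissipation is due to Lei and Ren [LR], following [CL]. Lemma 6 refines a standard estimate in which $E$ appears in place of $\beta$; see [LR, Section 2]. Sections 2 and 3 follow classical lines [CKN, L, K], and we include proofs because of our assumptions on $P$, $F$, $\nu$ and $\eta$. The weights in Section 6 come from the usual proof of Frostman's lemma.

## 2. Basic estimates

Unless stated otherwise, $C$ depends only on $\nu$ and $\eta$.

### 2.1 The pressure

Put $\sigma=u\otimes u-b\otimes b$ and $\mathcal R\sigma=\sum_{i,j}R_iR_j\sigma_{ij}$, where the $R_i$ are the spatial Riesz transforms. Since $w\in L^{10/3}(\Omega)$, the function $p=\mathcal R\sigma$ belongs to $L^{3/2}(\mathbb R^4)$.

Taking the divergence of (1.1) shows that $P-p$ is harmonic in $\mathcal O$ for almost every time. As $P-p\in L^1(\Omega)$, both $P-p$ and its gradient belong to $L^1(T_0,T;L^\infty(\mathcal O'))$ for every $\mathcal O'\Subset\mathcal O$. In particular, $Pu$ is locally integrable.

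It also follows that (1.1) and (1.2) hold with $P$ replaced by $p$ and $F$ replaced by $F+F_0$, where
$$F_0=(-\nabla(P-p),0)\,\mathbf 1_\Omega .$$

### 2.2 Scaling

Fix a compact set $K\subset\Omega'$. By *the data* we mean $\nu,\eta,\tau,\Omega,K$ and bounds for the norms in conditions 1 and 2.

Choose $r_1\in(0,1]$ with $Q_{2r_1}(z)\subset(T_0,\infty)\times\mathcal O$ for all $z\in K$. A cylinder is *admissible* if its centre has time coordinate at most $T$ and it is contained in $Q_{r_1}(z)$ for some $z\in K$. There is $N$, depending only on the data, such that
$$\|F\|_{\mathcal M}+\|F_0\|_{L^1_tL^\infty_x(Q)}\le N$$
for every admissible $Q$.

We rescale an admissible $Q_r(z)$ to $Q_1=Q_1(0)$, multiplying $w$ by $r$, $p$ by $r^2$, and the forces by $r^3$. Since $3-5/\tau\ge1$ and $r\le1$, the rescaled forces satisfy
$$\|F\|_{\mathcal M}+\|F_0\|_{L^1_tL^\infty_x(Q_1)}\le Nr.\tag{2.1}$$
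We write $Q^-=Q\cap\{t<T\}$, with $T$ rescaled when appropriate.

Omitting the centre, and writing $I_r$ for the time interval of $Q_r$, define the scale-invariant quantities
$$A(r)=\frac1r\operatorname*{ess\,sup}_{I_r}\int_{B_r}|w|^2,\qquad W(r)=\frac1{r^3}\iint_{Q_r}|w|^2,\qquad V(r)=\frac1{r^2}\iint_{Q_r}|w|^3,$$
$$D(r)=\frac1{r^2}\int_{I_r}\min_{c\in\mathbb R}\int_{B_r}|p-c|^{3/2}\,dx\,dt,\qquad G(r)=V(r)+D(r).$$
The quantity $r^2G(z,r)$ is monotone under inclusion of cylinders. The Hölder and Sobolev inequalities give
$$W\le CV^{2/3},\qquad V^{2/3}\le C(A+E).\tag{2.2}$$
After rescaling to $Q_1$, we let $c(t)$ denote the minimizing constant on $B_1$.

Let $\mathcal L=\operatorname{diag}(\partial_t-\nu\Delta,\partial_t-\eta\Delta)$, and let $\Gamma$ be its forward fundamental solution.

**Lemma 3.** *If $Q_r$ is admissible and $0<\theta\le1/2$, then*
$$(A+E)(r/2)\le C\big(W(r)+G(r)+N^2r^2\big),\tag{2.3}$$
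$$D(\theta r)\le C\theta^{5/2}D(r)+C\theta^{-2}V(r),\tag{2.4}$$
$$W(\theta r)\le C\theta^2W(r)+C\theta^{-3}\big(G(r)^{4/3}+N^2r^2\big).\tag{2.5}$$

*Proof.* Rescale to $Q_1$.

*Proof of (2.3).* Take $\phi\in C_c^\infty(Q_1)$ with $0\le\phi\le1$ and $\phi=1$ on $Q_{1/2}$. Set
$$Y=\|\phi w\|^2_{L^\infty_tL^2_x}+\|\phi\nabla w\|_{L^2}^2 .$$
Test (1.2) with $\phi^2$, up to almost every time before $T$. Since $\operatorname{div}u=0$, we may replace $p$ by $p-c(t)$. Using (2.1), we obtain
$$Y\le C(W(1)+G(1))+CNr\big(\|\phi w\|_{L^{10/3}}+\|\phi w\|_{L^\infty_tL^2_x}\big).$$
By the Sobolev inequality, the last bracket is at most $C(Y+W(1))^{1/2}$. Young's inequality gives (2.3).

*Proof of (2.4).* Write
$$p-c(t)=p_1+p_2,\qquad p_1=\mathcal R(\sigma\mathbf 1_{Q_1}).\tag{2.6}$$
At almost every time, $\int|p_1|^{3/2}\le C\int_{B_1}|w|^3$ and $p_2$ is harmonic in $B_1$. Hence
$$\sup_{B_{1/2}}|\nabla p_2|^{3/2}\le C\int_{B_1}\big(|p-c|^{3/2}+|w|^3\big).\tag{2.7}$$
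It follows that $\int_{B_\theta}|p_2-p_2(t,0)|^{3/2}$ is at most $C\theta^{9/2}$ times the integral in (2.7). Integrating in time gives (2.4).

*Proof of (2.5).* In $Q_1^-$ we have $\mathcal Lw=\operatorname{div}X+F+F_0$, where $|X|\le C(|w|^2+|p-c|)$. Put
$$v=\nabla\Gamma*(X\mathbf 1_{Q_1})+\Gamma*\big((F+F_0)\mathbf 1_{Q_1}\big).$$
On $(0,2)\times\mathbb R^3$ we have $\nabla\Gamma\in L^{6/5}$ and $\Gamma\in L^{5/4}$. Apply Young's convolution inequality to $X\in L^{3/2}$ and $F\in L^{10/7}$, and the $L^2$ contractivity of the heat semigroup to $F_0$. This gives
$$\|v\|_{L^2(Q_1)}\le C\big(G(1)^{2/3}+Nr\big).$$
Since $\mathcal L(w-v)=0$ in $Q_1^-$, we have
$$\sup_{Q_{1/2}^-}|w-v|\le C\|w-v\|_{L^2(Q_1^-)} .$$
Integrating $|w|^2\le2|w-v|^2+2|v|^2$ over $Q_\theta^-$ gives (2.5). ∎

## 3. Smallness at one scale, and Hölder continuity

**Proposition 4.** *There are $\varepsilon_0=\varepsilon_0(\nu,\eta)\in(0,1)$ and $C_0=C_0(\nu,\eta,\tau)\ge1$ such that the following holds. If $Q_r(z)$ is admissible, $G(z,r)\le\varepsilon_0$ and $N^2r^2\le\varepsilon_0$, then $|w|\le C_0/r$ almost everywhere in $Q_{r/4}(z)$.*

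*Proof.* Rescale to $Q_1$ and put $N_1=Nr$.

*Step 1: decay.* Fix a centre $z'\in Q_{1/2}^-$. Then $G(z',1/2)\le4\varepsilon_0$. For $s\le1/2$, and for $\theta\le1/4$ to be chosen, define
$$Z(s)=V(s)^{2/3}+\theta^{-5}\big(D(s)+N_1^2s^2\big).$$
Suppose $Z(s)\le1$. Then $G(s)\le1$, and (2.2), (2.3) and (2.5) give
$$
\begin{aligned}
V(\theta s)^{2/3}&\le C\big(W(2\theta s)+G(2\theta s)+N_1^2s^2\big)\\
&\le C\theta^2V(s)^{2/3}+C\theta^{-3}\big(V(s)+D(s)+N_1^2s^2\big).
\end{aligned}
$$
Together with (2.4), this yields
$$Z(\theta s)\le C\theta^2Z(s)+C\theta^{-7}Z(s)^{3/2}.$$

Fix $\theta$ with $C\theta^2\le\frac12\theta^{3/2}$. Next fix $Z_0\in(0,1]$ with $C\theta^{-7}Z_0^{1/2}\le\frac12\theta^{3/2}$. Finally, take $\varepsilon_0$ so small that $Z(1/2)\le Z_0$. By induction, $Z(\theta^k/2)\le\theta^{3k/2}Z_0$ for all $k\geq0$. By (2.2),
$$\iint_{Q_s(z')}|w|^2\le Cs^{9/2}\qquad(z'\in Q_{1/2}^-,\ 0<s\le1/2).\tag{3.1}$$

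*Step 2: boundedness.* In this step constants may depend on $\tau$. By (2.6), in $Q_{1/2}^-$ we have
$$\mathcal Lw=\operatorname{div}X_1+F+F_1,\qquad F_1=F_0-(\nabla p_2,0).$$
The entries of $X_1$ are linear combinations of $w_kw_l\mathbf 1_{Q_1}$ and $R_iR_j(w_kw_l\mathbf 1_{Q_1})$. By (2.1) and (2.7), $\|F_1\|_{L^1_tL^\infty_x(Q_{1/2})}\le C$. Set
$$v=\nabla\Gamma*X_1+\Gamma*\big((F+F_1)\mathbf 1_{Q_{1/2}}\big).$$

We use the classical heat and Oseen kernel bounds (see [Le, Chapter 11]):
$$|\Gamma(\zeta)|\le C\|\zeta\|^{-3},\qquad|\nabla\Gamma(\zeta)|+|\nabla R_iR_j\Gamma(\zeta)|\le C\|\zeta\|^{-4}.$$
Hölder's inequality gives $\iint_{Q_s(z')}|F|\le Cs^{5-5/\tau}$. Summing over dyadic shells about $z'\in Q_{1/2}^-$ and using (3.1), we get
$$|v(z')|\le C+C\sum_{k\ge1}\big(2^{4k}2^{-9k/2}+2^{3k}2^{-(5-5/\tau)k}\big)\le C,$$
because $\tau>5/2$.

The difference $w-v$ solves $\mathcal L(w-v)=0$ in $Q_{1/2}^-$ and has $L^2$ norm at most $C$ there. Hence $|w-v|\le C$ in $Q^-_{1/4}$. ∎

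**Lemma 5.** *Suppose that $z\in\Omega'$ is regular and that $P\in L^q_tL^1_x(\Omega)$ with $q>1$. Then the Hölder conclusion of Theorem 1 holds. Both bounds on $\alpha$ are sharp.*

*Proof.* Here constants may depend on the solution and on $\alpha$. Choose a small cylinder $Q_{2r}(z)$ on which $w$ is bounded, and write
$$P=\mathcal R(\sigma\mathbf 1_{Q_{2r}})+P_2 .$$
The first term lies in $L^\infty_tL^m_x$ for every $1<m<\infty$. The second is harmonic in space, so $\nabla P_2\in L^q_tL^\infty_x(Q_r^-)$.

Thus $\mathcal Lw=\operatorname{div}X+Y$ in $Q_r^-$, where $X\in L^m$ for every finite $m$ and $Y=F-(\nabla P_2,0)$. Extend $X$ and $Y$ by zero outside $Q_r^-$. By Hölder's inequality and the conditions on $\alpha$, every cylinder $Q_s$ satisfies
$$\iint_{Q_s}|X|\le Cs^{4+\alpha},\qquad\iint_{Q_s}|Y|\le Cs^{3+\alpha}.$$

Let $(k,m)$ be $(\nabla\Gamma,4)$ or $(\Gamma,3)$. The kernel $k$ is smooth away from the origin and parabolically homogeneous of degree $-m$. Hence $|k(\zeta)|\le C\|\zeta\|^{-m}$, and
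$$|k(\zeta)-k(\zeta')|\le C\|\zeta-\zeta'\|\,\|\zeta\|^{-m-1}\quad\text{if }\|\zeta-\zeta'\|\le\|\zeta\|/2 .$$
It follows that $v=\nabla\Gamma*X+\Gamma*Y$ is bounded, and that its values at two points at distance $s$ differ by at most
$$C\sum_{2^j\le8s}2^{j\alpha}+Cs\sum_{2^j\ge s}2^{j(\alpha-1)}\le Cs^\alpha .$$
The difference $w-v$ is a bounded solution of $\mathcal L(w-v)=0$ in $Q_r^-$, so it has bounded derivatives in $Q_{r/2}^-$. This proves the Hölder estimate.

For sharpness, consider the following two examples near the origin. Both satisfy (1.2) with equality, and both have $E(0,r)\to0$.

- *The pressure bound, $q<2$* (Serrin's example). Let $1-1/q<s<1/2$. Take $u=|t|^se_1$, $b=0$, $F=0$ and $P=-x_1\partial_t|t|^s$. Then $P\in L^q_tL^1_x$, and the parabolic Hölder exponent is exactly $2s$. This can be arbitrarily close to $2-2/q$.
- *The force bound, $\tau<5$.* Let $s=2-5/\tau$. Take $u=b=|x|^{s-1}(-x_2,x_1,0)$, $P=0$, $f=-\nu\Delta u$ and $g=-\eta\Delta u$. The nonlinear terms cancel. Since $|F|\le C|x|^{-5/\tau}$, condition 2 holds. The Hölder exponent is exactly $s$. ∎

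From now on, fix $r_0\in(0,r_1]$ with $N^2r_0^2\le\varepsilon_0$, depending only on the data.

## 4. Proof of Theorem 1

**Lemma 6.** *If $Q_r$ is admissible and $0<\theta\le1/4$, then*
$$G(\theta r)\le C\theta\,G(r)+C\theta^{-2}A(r)^{1/2}\beta(r).$$

*Proof.* Rescale to $Q_1$, fix a time, and put
$$m=\int_{B_1}\big(|w|^3+|p-c|^{3/2}\big).$$
Let $\varphi\geq0$ be a radial mollifier supported in $B_{1/4}$. On $B_{3/4}$ define $\bar w=\varphi*w$ and $w'=w-\bar w$. Then
$$\|\bar w\|_{C^1(B_{3/4})}\le Cm^{1/3},\qquad\|w'\|_{L^2(B_{3/4})}\le2\|w\|_{L^2(B_1)} .$$

If $\psi$ is harmonic in $B_1$, the mean value property gives $w'=(w-\psi)-\varphi*(w-\psi)$ on $B_{3/4}$. Hence $\|w'\|_{L^4(B_{3/4})}\le2d(w,B_1)$. By the Cauchy–Schwarz inequality,
$$y:=\int_{B_{3/4}}|w'|^3\le8\,\|w\|_{L^2(B_1)}\,d(w,B_1)^2.\tag{4.1}$$
The decomposition $w=\bar w+w'$ gives
$$\int_{B_\theta}|w|^3\le C(\theta^3m+y).\tag{4.2}$$

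For the pressure, take $\chi\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$. Expand $\sigma=\sigma_0+\sigma_1+\sigma_2$, where $\sigma_k$ has degree $k$ in $w'$ and degree $2-k$ in $\bar w$. Put $\pi_k=\mathcal R(\chi\sigma_k)$ for $k=0,1,2$.

The operator $\mathcal R$ maps $C^1$ functions supported in $B_1$ boundedly into $L^\infty$. It is also bounded on $L^3$ and on $L^{3/2}$. Therefore
$$\|\pi_0\|_{L^\infty}\le Cm^{2/3},\qquad\|\pi_1\|_{L^3}\le Cm^{1/3}y^{1/3},\qquad\|\pi_2\|_{L^{3/2}}\le Cy^{2/3}.$$
The remainder $\pi_3=p-c-\mathcal R(\chi\sigma)$ is harmonic in $B_{1/2}$, and its $L^{3/2}$ norm there is at most $Cm^{2/3}$. So $|\pi_3|\le Cm^{2/3}$ on $B_{1/4}$. Altogether,
$$\int_{B_\theta}|p-c|^{3/2}\le C\big(\theta^3m+\theta^{3/2}m^{1/2}y^{1/2}+y\big)\le C(\theta^3m+y).\tag{4.3}$$

Add (4.2) and (4.3), integrate in time, and use (4.1). We obtain
$$\theta^2G(\theta)\le C\theta^3G(1)+CA(1)^{1/2}\beta(1).\qquad∎$$

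**Proposition 7.** *For each $\delta\in(2/3,1)$ there are $\varepsilon=\varepsilon(\delta,\nu,\eta)>0$ and a constant $L$, depending only on $\delta$ and the data, with the following property. Suppose that $z\in K$, $0<\rho<1$, and*
$$G(z,r)>\varepsilon_0\quad\text{whenever }\rho\le r\le r_0 .$$
*Then*
$$\int_{\Sigma_\varepsilon(z)\cap(\rho,1)}\frac{dr}r\le\delta\log\frac1\rho+L.\tag{4.4}$$

*Proof.* Let $\theta\le1/4$ be chosen below, and put $\varepsilon=\theta^3$. Let $\mathcal I=(\rho/\theta,r_0/12)$. The part of $(\rho,1)$ outside $\mathcal I$ has $dr/r$-measure at most $\log(12/(\theta r_0))$, which we include in $L$. We may therefore assume that $\mathcal I$ is nonempty.

For $r\in\mathcal I$ we have $G(12r)>\varepsilon_0\ge N^2(12r)^2$. By (2.2), (2.3) and the inequality $A(r)\le6A(6r)$,
$$1+A(r)+E(6r)\le C\,G(12r).$$
If also $r\in\Sigma_\varepsilon(z)$, it follows that
$$A(r)^{1/2}\beta(r)\le C\theta^3G(12r).$$
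Lemma 6 then gives $G(\theta r)\le C\theta G(12r)$. In terms of the nondecreasing function $M(r)=r^2G(r)$, this reads
$$M(\theta r)\le C_1\theta^3M(12r)\qquad(r\in\mathcal I\cap\Sigma_\varepsilon(z)),$$
with $C_1=C_1(\nu,\eta)$.

Since $\delta>2/3$, we can fix $\theta$ so small that
$$2\log\frac{12}\theta\le\delta\log\frac1{C_1\theta^3}.\tag{4.5}$$
At every $r\in\mathcal I$, good or not, we have $M(\theta r)\le M(12r)$. Hence
$$
\begin{aligned}
\log\frac1{C_1\theta^3}\int_{\mathcal I\cap\Sigma_\varepsilon(z)}\frac{dr}r
&\le\int_{\mathcal I}\big[\log M(12r)-\log M(\theta r)\big]\frac{dr}r\\
&=\int_{\theta r_0/12}^{r_0}\log M(r)\frac{dr}r-\int_\rho^{12\rho/\theta}\log M(r)\frac{dr}r\\
&\le\log\frac{12}\theta\cdot\log\frac{M(r_0)}{M(\rho)} .
\end{aligned}
$$
Now $M(\rho)>\varepsilon_0\rho^2$, while $M(r_0)\le\iint_\Omega(|w|^3+|p|^{3/2})$ is bounded in terms of the data. So (4.5) gives (4.4). ∎

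*Proof of Theorem 1.* Take $K=\{z\}$. If $z$ is singular, Proposition 4 shows that $G(z,r)>\varepsilon_0$ for all $r\le r_0$. Then (4.4) holds for every $\rho$, which contradicts (1.4). So $z$ is regular. The remaining assertions are Lemma 5. ∎

## 5. A packing estimate

This section does not use the equations. The first lemma is a case of Dorronsoro's theorem [D], for which we give a direct proof.

For $j\in\mathbb Z$, let $\mathcal B_j$ be the family of balls of radius $2^{1-j}$ that are concentric with the dyadic cubes of side $2^{-j}$ in $\mathbb R^3$. Each family has overlap bounded by an absolute constant.

**Lemma 8.** *For $v\in H^1(\mathbb R^3)$,*
$$\sum_{j\in\mathbb Z}2^{j/2}\sum_{B\in\mathcal B_j}d(v,B)^2\le C\|\nabla v\|_{L^2}^2 .$$

*Proof.* Let $v_k$ be the Fourier projection of $v$ onto $\{2^{k-1}<|\xi|\le2^k\}$. Put $v_{\le j}=\sum_{k\le j}v_k$ and $v_{>j}=v-v_{\le j}$. For $B\in\mathcal B_j$ we use
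$$d(v,B)\le d(v_{\le j},B)+\|v_{>j}\|_{L^4(B)} .$$

*Low frequencies.* Affine functions are harmonic. The second-order Poincaré–Sobolev inequality therefore gives
$$d(v_{\le j},B)\le C2^{-5j/4}\|\nabla^2v_{\le j}\|_{L^2(B)}.$$
By bounded overlap and Plancherel's theorem, these terms contribute at most
$$C\sum_j2^{-2j}\int_{|\xi|\le2^j}|\xi|^4|\hat v|^2\,d\xi\le C\|\nabla v\|_{L^2}^2 .$$

*High frequencies.* For $k>j$, interpolation and the Sobolev inequality on $B$ give
$$\|v_k\|_{L^4(B)}\le\|v_k\|_{L^2(B)}^{1/4}\|v_k\|_{L^6(B)}^{3/4}\le C2^{-k/4}\big(\|\nabla v_k\|_{L^2(B)}+2^k\|v_k\|_{L^2(B)}\big).$$
By Minkowski's inequality and bounded overlap,
$$2^{j/4}\Big(\sum_{B\in\mathcal B_j}\|v_{>j}\|^2_{L^4(B)}\Big)^{1/2}\le C\sum_{k>j}2^{-(k-j)/4}\|\nabla v_k\|_{L^2(\mathbb R^3)} .$$
Square and sum over $j$. Young's inequality for sequences bounds the result by $C\sum_k\|\nabla v_k\|_{L^2}^2=C\|\nabla v\|_{L^2}^2$. ∎

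A *box of generation $j$* is the product of an interval $4^{-j}[k,k+1)$, $k\in\mathbb Z$, and a half-open dyadic cube of side $2^{-j}$. Each box is partitioned by $32$ boxes of the next generation, called its children.

For a box $J$ of generation $j$ with centre $z_J$, put $\ell_J=2^{-j}$ and $J^*=Q_{2\ell_J}(z_J)$. Since $J\subset Q_{\ell_J}(z_J)$, the triangle inequality gives
$$Q_{\ell_J}(z)\subset J^*\subset Q_{3\ell_J}(z)\qquad(z\in J).\tag{5.1}$$
In particular, $J'\subset J$ implies $J'^*\subset J^*$. Define
$$a(J)=\ell_J\,\beta(z_J,2\ell_J),\qquad\Lambda(J)=\sum_{J'\subset J}a(J').$$
The sum runs over all boxes contained in $J$, including $J$ itself.

**Lemma 9.** *If $J^*\subset(T_0,\infty)\times\mathcal O$, then*
$$\Lambda(J)\le C\iint_{J^*}|\nabla w|^2 .$$

*Proof.* Write $J^*=I\times B^*$. For almost every $t\in I$ we have $w(t)\in H^1(B^*)$, with $w(t)=0$ if $t>T$. Subtract from $w(t)$ its mean over $B^*$, and extend the result to a function $v\in H^1(\mathbb R^3)$ with
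$$\|\nabla v\|_{L^2}\le C\|\nabla w(t)\|_{L^2(B^*)} .$$
By scaling, $C$ is absolute. For every ball $B\subset B^*$ we have $d(v,B)=d(w(t),B)$.

Given $t$ and $B\in\mathcal B_j$, at most eight boxes $J'$ of generation $j$ are such that $J'^*$ has spatial ball $B$ and a time interval containing $t$. Hence
$$\Lambda(J)\le C\int_I\sum_j2^{j/2}\sum_{B\in\mathcal B_j,\ B\subset B^*}d(w(t),B)^2\,dt .$$
Now apply Lemma 8 at each time. ∎

## 6. Proof of Theorem 2

Take $\varepsilon$ and $L$ from Proposition 7 with $\delta=3/4$. Let $j_0$ be the least integer with $2^{-j_0}\le r_0/12$. By (5.1), Lemma 9 applies to every box of generation at least $j_0$ that meets $K$.

It suffices to prove (1.5) when $\Psi(\lambda)$ exceeds a constant depending on the data. In the remaining range, we simply cover $K$ by finitely many unit cylinders.

Let $n$ be the largest integer with $2^{-n-1}\ge C_0/\lambda$. Since $\Psi(\lambda)\le\log\lambda$, we may assume $n\ge j_0$. Put
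$$\omega_j=H(2^{-j})^{-1/2}.$$
This sequence is nonincreasing and bounded by $1$. Splitting the integral that defines $\Psi$ dyadically gives
$$\Psi(\lambda)\le\sum_{j=0}^n\omega_j+\log(2C_0).\tag{6.1}$$

### Step 1. Every point of $S_\lambda\cap K$ lies in many active boxes

Let $z\in K$, and let $J\ni z$ be a box of generation at least $j_0$. Suppose that some $r\in(\ell_J/2,\ell_J]$ does not belong to $\Sigma_\varepsilon(z)$. By (5.1),
$$Q_r(z)\subset J^*\subset Q_{6r}(z).$$
The number $d(v,B)$ is monotone in $B$. Using Lemma 9 in the last step, we obtain
$$a(J)\ge\frac{\ell_J}8\beta(z,r)>\frac{\varepsilon\ell_J}8E(z,6r)^{1/2}\ge c_1\sqrt{\ell_J\Lambda(J)},$$
where $c_1=c_1(\nu,\eta)>0$. We call a box **active** if
$$a(J)>c_1\sqrt{\ell_J\Lambda(J)}.\tag{6.2}$$

Now let $z\in S_\lambda\cap K$, and let $J_j(z)$ be the box of generation $j$ containing $z$. If $C_0/\lambda\le r\le r_0$, then $G(z,r)>\varepsilon_0$. Otherwise Proposition 4 would give $|w|\le\lambda$ near $z$.

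Thus Proposition 7 applies with $\rho=2^{-m-1}$, for each $0\le m\le n$. It shows that the scales in $(2^{-m-1},1)$ which are not good have $dr/r$-measure at least $\frac14(m+1)\log2-L$.

Put $\chi_j=1$ if $j\ge j_0$ and $J_j(z)$ is active, and $\chi_j=0$ otherwise. With $L'=j_0+L/\log2$, we have shown that
$$\sum_{j=0}^m\chi_j\ge\frac{m+1}4-L'\qquad(0\le m\le n).$$
Multiply this inequality by $\omega_m-\omega_{m+1}\geq0$ for $m<n$, and by $\omega_n$ for $m=n$. Summing over $m$ gives
$$\sum_{j=0}^n\chi_j\omega_j\ge\frac14\sum_{j=0}^n\omega_j-L' .$$
By (6.1), once $\Psi(\lambda)$ is large enough,
$$\sum_{\substack{j_0\le j\le n\\ J_j(z)\text{ active}}}\omega_j\ge\frac{\Psi(\lambda)}8\qquad\text{for all }z\in S_\lambda\cap K.\tag{6.3}$$

### Step 2. A cover and a system of weights

Fix a box $J_0$ of generation $j_0$ that meets $S_\lambda\cap K$. Let $\mathcal T$ be the finite tree of all boxes contained in $J_0$, of generation at most $n$, that meet $S_\lambda\cap K$. All its leaves have generation $n$. We write $J'\prec J$ when $J'$ is a child of $J$ belonging to $\mathcal T$.

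Define $\kappa(J)=h(\ell_J)$ on the leaves. On the other boxes of $\mathcal T$, define recursively
$$\kappa(J)=\min\Big\{h(\ell_J),\ \sum_{J'\prec J}\kappa(J')\Big\}.$$
By induction, $S_\lambda\cap K\cap J$ has a finite cover by boxes $J_i$ with $\sum_i h(\ell_{J_i})=\kappa(J)$.

Next define weights from the root downwards:
$$\mu(J_0)=\kappa(J_0),\qquad\mu(J')=\mu(J)\,\frac{\kappa(J')}{\sum_{J''\prec J}\kappa(J'')}\quad(J'\prec J).$$
Then $\sum_{J'\prec J}\mu(J')=\mu(J)$ unless $J$ is a leaf. By induction, $\mu(J)\le\kappa(J)\le h(\ell_J)$. For a box $J$ of generation $j(J)$, this inequality gives
$$\ell_J\ge\mu(J)\,\omega_{j(J)}^2.\tag{6.4}$$

### Step 3. Telescoping the square root

For $J\in\mathcal T$ put
$$\Phi(J)=\sqrt{\mu(J)\Lambda(J)} .$$
We have $\sum_{J'\prec J}\Lambda(J')\le\Lambda(J)-a(J)$. The Cauchy–Schwarz inequality therefore gives
$$\Phi(J)-\sum_{J'\prec J}\Phi(J')\ge\sqrt{\mu(J)}\Big(\sqrt{\Lambda(J)}-\sqrt{\Lambda(J)-a(J)}\Big)\ge0.$$
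This also holds at the leaves, where the sum is empty.

If $J$ is active, then $\Lambda(J)\ge a(J)>0$. In that case (6.2) and (6.4) yield
$$\Phi(J)-\sum_{J'\prec J}\Phi(J')\ge\frac{\sqrt{\mu(J)}\,a(J)}{2\sqrt{\Lambda(J)}}\ge\frac{c_1}2\sqrt{\mu(J)\ell_J}\ge\frac{c_1}2\,\mu(J)\,\omega_{j(J)} .$$
Sum over all $J\in\mathcal T$. The left sides telescope, so
$$\sqrt{\mu(J_0)\Lambda(J_0)}\ge\frac{c_1}2\sum_{J\in\mathcal T\text{ active}}\mu(J)\,\omega_{j(J)} .$$

Each $\mu(J)$ is the sum of the weights of the leaves contained in $J$. Each leaf contains a point of $S_\lambda\cap K$, to which (6.3) applies. Exchanging the order of summation shows that the last sum is at least $\mu(J_0)\Psi(\lambda)/8$. Consequently,
$$\kappa(J_0)=\mu(J_0)\le\Big(\frac{16}{c_1}\Big)^2\frac{\Lambda(J_0)}{\Psi(\lambda)^2}\le\frac C{\Psi(\lambda)^2}\iint_{J_0^*}|\nabla w|^2 .$$

The cylinders $J_0^*$ of generation $j_0$ have bounded overlap. Summing over $J_0$, we obtain a finite cover of $S_\lambda\cap K$ by boxes $J_i$ with
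$$\sum_ih(\ell_{J_i})\le\frac C{\Psi(\lambda)^2}\iint_\Omega|\nabla w|^2 .$$
Each $J_i$ lies in a cylinder of radius $\ell_{J_i}$. This proves (1.5).

### Step 4. The singular set

Suppose that $\int_0^1dr/\sqrt{r\,h(r)}=\infty$, that is, $\Psi(\lambda)\to\infty$ as $\lambda\to\infty$. Since $S\subset S_\lambda$ for every $\lambda$, (1.5) gives covers of $S\cap K$ with $\sum h(r_i)$ arbitrarily small. Since $h(r)\ge r$, the radii in these covers are also arbitrarily small. Hence $\mathcal P^h(S\cap K)=0$. As $\Omega'$ is a countable union of compact sets, $\mathcal P^h(S)=0$.

Finally, the integral diverges for
$$H(r)=\log^2(e/r)\qquad\text{and}\qquad H(r)=\log^2(e/r)\,\big(\log\log(e^e/r)\big)^2 .$$
These give the two gauges stated in the theorem. ∎
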